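\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Pseudo-rotations, Steenrod squares, and displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelukhin's theorem that the quantum Steenrod square of the point class is deformed on every closed monotone symplectic manifold carrying a Hamiltonian pseudo-rotation, degenerate or not. Mean indices, carriers and the theory of symplectically degenerate maxima are not used. They are replaced by an elementary estimate, obtained by lowering the Hamiltonian on a displaceable neighborhood of the fixed points.
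\end{abstract}

\maketitle

\section{Setup}\label{sec: setup}

Let $(M,\om)$ be a closed connected monotone symplectic manifold of dimension $2n>0$, scaled so that $[\om]=2c_1(TM)$ on spherical classes, and let $N_M$ be its minimal Chern number. Coefficients are in $\F_2$, and all classes and cochains are homogeneous. We write $QH^*=H^*(M)\otimes\Lambda$ for quantum cohomology, where $\Lambda=\F_2[q,q^{-1}]$ and $\deg q=2N_M$, and $\mu$ for the generator of $H^{2n}(M)$. If $c_1$ vanishes on spheres, take $\Lambda=\F_2$ and disregard all periodicity in $2N_M$ below.

For $\phi\in\Ham(M,\om)$, let $\fix(\phi)$ be the set of fixed points whose orbits are contractible. When this set is finite, we count it using local Floer cohomology:
\[N(\phi)=\sum_{x\in\fix(\phi)}\dim HF_{\loc}(\phi,x).\]
As in \cite{S2}, $\phi$ is an $\F_2$ \emph{Hamiltonian pseudo-rotation} if for every $k\geq1$:
\begin{enumerate}[label=(\roman*)]
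\item $\fix(\phi^k)=\fix(\phi)$, and this set is finite;
\item $N(\phi^k)=\dim H^*(M)$.
\end{enumerate}

We do not normalize Hamiltonians. Accordingly, $H\in C^\infty([0,1]\times M)$ defines an element $[H]$ of the group $\cG=\widetilde{\Ham}(M,\om)\times\R$, consisting of the class of its flow $\{\phi^t_H\}$ and its mean value. Then $[H][G]=[H\#G]$, where
\[(H\#G)(t,x)=H(t,x)+G(t,(\phi^t_H)^{-1}x)\]
generates $\{\phi^t_H\phi^t_G\}$. After reparametrizing time, $H$ may be taken $1$-periodic, and then $H^{(2)}(t,x)=2H(2t,x)$ represents $[H]^2$. The actions $\int_0^1H(t,x(t))\,dt-\int_{\ol{x}}\om$ of the capped $1$-periodic orbits $\ol{x}$ form a nowhere dense set $\Spec([H])\subset\R$.

For non-degenerate $G$, we grade the Floer cochain complex $CF(G)$ so that the isomorphism $PSS\colon QH^*\to HF^*(G)$ preserves degree. This complex is finite-dimensional in each degree. Its differential $d$ raises action, and $q$ raises both degree and action by $2N_M$. Let $CF(G)^{>t}$ be the subcomplex spanned by the generators of action greater than $t$. The spectral invariant of a non-zero class $a\in QH^*$ is
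\[c(a,[G])=\sup\{t \mid PSS(a)\text{ has a representative in }CF(G)^{>t}\},\]
extended to all of $\cG$ by continuity. We use the following standard properties, stated in cohomological conventions; see \cite{Schwarz,Oh} for (1)--(4) and \cite{EP1,Usher} for (5). Here $f,g\in\cG$.

\begin{enumerate}
\item \emph{spectrality:} $c(a,g)\in\Spec(g)$.
\item \emph{continuity:} $|c(a,[H])-c(a,[G])|\leq\max|H-G|$.
\item \emph{conjugation invariance:} $c(a,fgf^{-1})=c(a,g)$.
\item \emph{product inequality:} $c(a*b,fg)\geq c(a,f)+c(b,g)$ if $a*b\neq0$.
\item \emph{duality:} $c(\mu,g)=-\max_{b\in S}c(b,g^{-1})$, where $S$ is the finite set $\{b\in QH^0\mid\int_M b*\mu=1\}$.
\end{enumerate}

Local Floer cohomology enters only through its basic relation to the action filtration (see \cite{GG1}).

\begin{enumerate}[resume]
\item \emph{action windows:} let $\fix(\phi^1_H)$ be finite, and let $I$ be an interval that contains at most one point of $\Spec([H])$ and has no endpoint in $\Spec([H])$. For non-degenerate $G$ sufficiently $C^2$-close to $H$, the Floer cohomology of $G$ in the window $I$ is $\bigoplus HF^*_{\loc}(H,\ol{x})$, summed over the capped orbits of $H$ with action in $I$.
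\end{enumerate}

Finally, let $\QS\colon QH^*\to QH^*[[h]]$, $\deg h=1$, be the quantum Steenrod square \cite{W1}. It satisfies $\QS(\sum q^jy_j)=\sum q^{2j}\QS(y_j)$ for $y_j\in H^*(M)$. For $y\in H^m(M)$,
\begin{equation}\label{eq: classical}
\QS(y)=\sum_{i=0}^m h^{m-i}Sq^i(y)+(\text{terms with positive powers of }q).
\end{equation}
We need two general facts about it.

\begin{enumerate}[resume]
\item \emph{Cartan relation} \cite[Section 1c]{SW}: for each $a\in H^*(M)$ there is a $\Lambda[[h]]$-linear endomorphism $Q\Sigma_a$ of $QH^*[[h]]$ such that $\QS(a*b)=Q\Sigma_a(\QS(b))$ for all $b\in H^*(M)$.

\item \emph{equivariant pair-of-pants product} \cite{Seidel,W2}: let $G$ and $G^{(2)}$ be non-degenerate, and put $C=CF(G^{(2)})$. There is an $h$-linear differential $d_{\eq}=d+hd_1+h^2d_2+\cdots$ on $C[[h]]$ that does not lower action. There is also an $h$-linear map $PSS_{\eq}\colon QH^*[[h]]\to H(C[[h]],d_{\eq})$ that reduces to $PSS$ modulo $h$. For $t<2c(a,[G])$, the class $PSS_{\eq}(\QS(a))$ has a representative in $C^{>t}[[h]]$.
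\end{enumerate}

The representative in (8) is the equivariant product of $z$ with itself, where $z$ is a cocycle realizing $c(a,[G])$. Its class is identified by \cite[Theorem 1.1 and Lemma 1.2]{W2}, and its action is bounded by the usual energy estimate. See \cite[Section 3]{CGG} for an account in the closed monotone case.

\section{Results}\label{sec: results}

The classical Steenrod square of $\mu$ is $h^{2n}\mu$. One calls $M$ \emph{$\Z/(2)$-Steenrod uniruled} if the quantum square differs from it, that is, if the identity
\begin{equation}\label{eq: undeformed}
\QS(\mu)=h^{2n}\mu
\end{equation}
fails. Our purpose is to give a new proof of the main theorem of \cite{S2}.

\begin{thm}[Shelukhin]\label{thm: main}
A closed monotone symplectic manifold that admits an $\F_2$ Hamiltonian pseudo-rotation is $\Z/(2)$-Steenrod uniruled.
\end{thm}

\begin{rmk}
Theorem \ref{thm: main} was first obtained by Shelukhin \cite{S1} under a Poincar\'e duality hypothesis, and by \c{C}ineli, Ginzburg and G\"urel \cite{CGG} for non-degenerate pseudo-rotations. The general proof in \cite{S2} has three parts. The first is a doubling inequality, proved in \cite{S1} using homological perturbation. The second is the theorem of Ginzburg and G\"urel \cite{GG1}, going back to \cite{Hingston,Ginzburg}, that a symplectically degenerate maximum forces infinitely many periodic points. The third is a comparison of the actions and mean indices of carriers. Bai, Shelukhin, Wilkins and Xu \cite{BSWX} have since extended the result to all primes and all closed symplectic manifolds, a generality we do not attempt. They treat degenerate points by homological perturbation and a divisibility bound for the local equivariant product.

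Below, the doubling inequality follows from a dimension count and a long exact sequence, and the other two parts disappear. Nothing is needed about the map near a fixed point, or about how local Floer cohomology behaves under iteration. Only the iterates $\phi^{2^j}$ are used, and of condition (i) only finiteness.
\end{rmk}

\begin{rmk}
The statement of Proposition \ref{prop: doubling}, and the idea of deriving it from (8), are due to \cite{S1}; divisibility by $h$ also drives the argument of \cite{CGG}. The first half of the proof of Proposition \ref{prop: sub} is a direct application of \cite{SW} and may be known to experts; see \cite{Rez} for related results. Proposition \ref{prop: drop} is a counterpart of the strict inequality between a spectral invariant and its homogenization, proved in \cite{GG2} in the absence of symplectically degenerate maxima. Its tools are classical: deformations with constant spectrum, and writing a power as a product of conjugates \cite{Schwarz,Ostrover,EP2}. The recent preprint \cite{AS} also relates spectral invariants to invariant sets. We have not compared it with Proposition \ref{prop: drop}, and so claim no priority for that estimate on its own.
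\end{rmk}

\section{Proof}

Write $\sigma(g)=c(\mu,g)$. The proof consists of three observations. First, \eqref{eq: undeformed} makes $\sigma$ subadditive. Second, subadditivity and finiteness of $\fix(\phi)$ force $\sigma(g^k)$ to fall below $k\sigma(g)$ for large $k$. Third, for a pseudo-rotation, \eqref{eq: undeformed} prevents this when $k$ is a power of two.

\begin{prop}\label{prop: sub}
If \eqref{eq: undeformed} holds, then $\sigma(fg)\leq\sigma(f)+\sigma(g)$ for all $f,g\in\cG$.
\end{prop}

\begin{proof}
We claim that $a*\mu=0$ for every $a\in H^*(M)$ of positive degree. Otherwise, let $q^jy$, with $0\neq y\in H^m(M)$, be the term of $a*\mu$ of lowest order in $q$. We have $m<2n$, because $\int_Ma*\mu=\int_Ma\cup\mu=0$. By \eqref{eq: classical}, the coefficient of $q^{2j}h^m$ in $\QS(a*\mu)$ is $y\neq0$. But (7) and \eqref{eq: undeformed} give $\QS(a*\mu)=h^{2n}Q\Sigma_a(\mu)$, which is divisible by $h^{2n}$. This contradiction proves the claim.

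It follows that $b*\mu\in\{0,\mu\}$ for all $b\in QH^0$. Hence $S=\{b\in QH^0\mid b*\mu=\mu\}$, and this set is closed under the quantum product. Choose $b_f,b_g\in S$ attaining the maximum in (5) for $f$ and $g$ respectively. By (5) and (4),
\[-\sigma(fg)\geq c(b_g*b_f,g^{-1}f^{-1})\geq c(b_g,g^{-1})+c(b_f,f^{-1})=-\sigma(g)-\sigma(f).\qedhere\]
\end{proof}

\begin{prop}\label{prop: drop}
Suppose that $\sigma$ is subadditive. Let $g=[H]$, with $\fix(\phi^1_H)$ finite. Then there are constants $\delta>0$ and $B$ such that
\[\sigma(g^k)\leq k\sigma(g)-k\delta+B\qquad\text{for all }k\geq1.\]
\end{prop}

\begin{proof}
A finite set is displaced by the short-time flow of any function having no critical points in it. So there are a Hamiltonian $K$ and an open set $U\supset\fix(\phi^1_H)$ with $\phi^1_K(U)\cap U=\emptyset$. Choose $F\in C^\infty(M)$ supported in $U$ and equal to $1$ on an open set $V\supset\fix(\phi^1_H)$. Let $f_s=[sF]$, a one-parameter subgroup of $\cG$.

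A trajectory of $H\#(-sF)$ starting in $V$ is a trajectory of $H$, and along it the Hamiltonian equals $H-s$. Moreover, there is $\delta>0$ such that for $0\leq s\leq\delta$, no contractible $1$-periodic orbit of $H\#(-sF)$ starts outside $V$. Indeed, a sequence of such orbits with $s\to0$ would have a subsequence converging uniformly to a contractible $1$-periodic orbit of $H$ starting outside $V$. Thus $\Spec(gf_{-s})=\Spec(g)-s$ for $s\in[0,\delta]$. By (1) and (2), the function $\sigma(gf_{-s})+s$ on $[0,\delta]$ is continuous with values in a nowhere dense set, so it is constant. Therefore
\begin{equation}\label{eq: lower}
\sigma(gf_{-\delta})=\sigma(g)-\delta.
\end{equation}

Next, for every $s\in\R$, the map $\phi^1_K\phi^s_F$ displaces $U$, and so has no fixed point there. A trajectory of $K\#(sF)$ starting outside $U$ is a trajectory of $K$, and the two Hamiltonians agree along it. Thus $\Spec([K]f_s)=\Spec([K])$, and as before $\sigma([K]f_s)=\sigma([K])$. By subadditivity,
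\begin{equation}\label{eq: bounded}
\sigma(f_s)\leq\sigma([K]^{-1})+\sigma([K])=:B\qquad\text{for all }s\in\R.
\end{equation}

Now put $f=f_\delta$ and $u=gf^{-1}$. Then
\[g^k=(uf)^k=u\,(fuf^{-1})\,(f^2uf^{-2})\cdots(f^{k-1}uf^{1-k})\,f^k.\]
Subadditivity and (3) give $\sigma(g^k)\leq k\sigma(u)+\sigma(f_{k\delta})$. By \eqref{eq: lower} and \eqref{eq: bounded}, this is at most $k(\sigma(g)-\delta)+B$.
\end{proof}

\begin{prop}\label{prop: doubling}
Suppose that \eqref{eq: undeformed} holds. Let $g=[H]$ and $\psi=\phi^1_H$. If $\fix(\psi^2)$ is finite and $N(\psi^2)=\dim H^*(M)$, then $\sigma(g^2)\geq2\sigma(g)$.
\end{prop}

\begin{proof}
Fix $t<2\sigma(g)$ outside $\Spec(g^2)$. Let $G$ be a sufficiently $C^2$-small perturbation of $H$, such that $G$ and $G^{(2)}$ are non-degenerate and $t<2\sigma([G])$. Put $C=CF(G^{(2)})$ and $D=C/C^{>t}$.

We first show that the projection $\pi\colon H(C)\to H(D)$ is onto. The set $\Spec(g^2)$ is finite modulo $2N_M$. So we can cut $\R$, at $t$ and at other points, into a $2N_M$-periodic family of intervals to which (6) applies for $H^{(2)}$. Up to recapping there are finitely many intervals, so one $G$ serves for all of them. The long exact sequences of the resulting filtration of $C$ give, in each degree $r$,
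\[\dim H^r(C)\leq\dim H^r(C^{>t})+\dim H^r(D)\leq\sum_{\ol{x}}\dim HF^r_{\loc}(H^{(2)},\ol{x}),\]
where $\ol{x}$ runs over all capped orbits of $H^{(2)}$. The two outer terms are $2N_M$-periodic in $r$. Their sums over a period are $\dim H^*(M)$ and $N(\psi^2)$, which agree. Hence both inequalities are equalities for every $r$. Since $H^r(C^{>t})\to H^r(C)\to H^r(D)$ is exact, equality in the first one forces $\pi$ to be onto.

By (8), $d_{\eq}$ descends to $D[[h]]$. Let $E$ be the cohomology of this complex, and let $\Psi\colon QH^*[[h]]\to E$ be $PSS_{\eq}$ followed by the projection. The short exact sequence $0\to D[[h]]\xrightarrow{h}D[[h]]\to D\to0$ gives an exact sequence
\[E\xrightarrow{\ \rho\ }H(D)\longrightarrow E\xrightarrow{\ h\ }E.\]
On $QH^*$ we have $\rho\circ\Psi=\pi\circ PSS$, so $\rho$ is onto. Consequently $h$ acts injectively on $E$.

Since $t<2\sigma([G])$, \eqref{eq: undeformed} and (8) give $h^{2n}\Psi(\mu)=\Psi(\QS(\mu))=0$. Hence $\Psi(\mu)=0$, and applying $\rho$ yields $\pi(PSS(\mu))=0$. Thus $PSS(\mu)$ has a representative in $C^{>t}$, and $\sigma([G]^2)\geq t$. Let $G$ tend to $H$, and then let $t$ tend to $2\sigma(g)$.
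\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\phi=\phi^1_H$ be an $\F_2$ Hamiltonian pseudo-rotation, put $g=[H]$, and suppose that \eqref{eq: undeformed} holds. Apply Proposition \ref{prop: doubling} to $g,g^2,g^4,\dots$, and Propositions \ref{prop: sub} and \ref{prop: drop} to $g$. For every $j\geq0$ we obtain
\[2^j\sigma(g)\leq\sigma(g^{2^j})\leq2^j\sigma(g)-2^j\delta+B.\]
As $\delta>0$, this is impossible for large $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} H.~Alizadeh and E.~Shelukhin, \emph{Invariant sets and spectral rigidity of Hamiltonian diffeomorphisms}, arXiv:2610.12279.

\bibitem{BSWX} S.~Bai, E.~Shelukhin, N.~Wilkins and G.~Xu, \emph{Quantum Steenrod powers and Hamiltonian maps}, arXiv:2607.25960.

\bibitem{CGG} E.~\c{C}ineli, V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{From pseudo-rotations to holomorphic curves via quantum Steenrod squares}, Int. Math. Res. Not. (2022); arXiv:1909.11967.

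\bibitem{EP1} M.~Entov and L.~Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), 1635--1676.

\bibitem{EP2} M.~Entov and L.~Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. 81 (2006), 75--99.

\bibitem{Ginzburg} V.~L.~Ginzburg, \emph{The Conley conjecture}, Ann. of Math. 172 (2010), 1127--1180.

\bibitem{GG1} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Action and index spectra and periodic orbits in Hamiltonian dynamics}, Geom. Topol. 13 (2009), 2745--2805.

\bibitem{GG2} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Conley conjecture revisited}, Int. Math. Res. Not. (2019), 761--798.

\bibitem{Hingston} N.~Hingston, \emph{Subharmonic solutions of Hamiltonian equations on tori}, Ann. of Math. 170 (2009), 529--560.

\bibitem{Oh} Y.-G.~Oh, \emph{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in: The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005, 525--570.

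\bibitem{Ostrover} Y.~Ostrover, \emph{A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds}, Commun. Contemp. Math. 5 (2003), 803--811.

\bibitem{Rez} S.~Rezchikov, \emph{Rational quantum cohomology of Steenrod uniruled manifolds}, arXiv:2111.09157.

\bibitem{Schwarz} M.~Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\bibitem{Seidel} P.~Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. 25 (2015), 942--1007.

\bibitem{SW} P.~Seidel and N.~Wilkins, \emph{Covariant constancy of quantum Steenrod operations}, J. Fixed Point Theory Appl. 24 (2022); arXiv:2102.06432.

\bibitem{S1} E.~Shelukhin, \emph{Pseudo-rotations and Steenrod squares}, J. Mod. Dyn. 16 (2020); arXiv:1905.05108.

\bibitem{S2} E.~Shelukhin, \emph{Pseudo-rotations and Steenrod squares revisited}, Math. Res. Lett. 28 (2021); arXiv:1909.12315.

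\bibitem{Usher} M.~Usher, \emph{Duality in filtered Floer--Novikov complexes}, J. Topol. Anal. 2 (2010), 233--258.

\bibitem{W1} N.~Wilkins, \emph{A construction of the quantum Steenrod squares and their algebraic relations}, Geom. Topol. 24 (2020), 885--970.

\bibitem{W2} N.~Wilkins, \emph{Quantum Steenrod squares and the equivariant pair-of-pants in symplectic cohomology}, arXiv:1810.02738.

\end{thebibliography}

\end{document}
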